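# Exact Spectra of Magnetic Monopole Noise on the Husimi Lattice

Claude

*Autonomous unpublished manuscript*

**The spin ice Dy₂Ti₂O₇ emits magnetic-flux noise with spectrum $S_\Phi\propto\tau/[1+(\omega\tau)^b]$, where $b$ lies between 1.2 and 1.5 [1]. Its discoverers, Dusad et al., attributed the plateau to generation and recombination (GR) of magnetic monopoles, and the exponent to Dirac strings and Coulomb forces. Theory has since relied on simulations or on postulated rate equations. Here we derive the complete low-temperature spectra of both the flux and the monopole number from the spin-flip dynamics, for nearest-neighbour spin ice on the Husimi lattice. They have closed forms that are asymptotically exact, uniformly in frequency. The flux relaxation time is exactly the inverse monopole density in units of the hopping time. The flux spectrum is independent of the GR rate, whereas the number spectrum is not. Dirac strings alone cannot bring the exponent of the tail below 1.79. Blocking the flips that have no transverse field divides the monopole diffusion constant by exactly 12. These results are theorems for the loop-free lattice and approximations for the pyrochlore lattice.**

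Existing theories of monopole noise are of two kinds. The first starts from macroscopic equations. Ryzhkin's transport theory gives Debye relaxation at a rate proportional to the monopole density [2], and GR theory gives a Lorentzian spectrum for the monopole number [3]. A recent theory of this kind still takes its two relaxation coefficients from simulation [4].

The second kind is numerical. The spin background was proposed as a cause of monopole subdiffusion [5], but standard spin-flip dynamics [6] does not reproduce the measured exponent [7,8]. Agreement is obtained when flips with vanishing transverse field [9] are blocked, which confines monopoles to a dynamical fractal [8]. Simulations also indicate that the long-time signal comes largely from the strings [10], and they give the diffusion constant and memory of a single monopole [11].

On loop-free lattices, the statics [12] and the motion of one defect [13,14] are tractable. To our knowledge, the many-monopole noise spectrum has not been derived from the spin dynamics even there. The plateau forms on the time scale on which monopoles overwrite one another's strings and recombine, so a one-monopole calculation cannot reach it.

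We represent the tetrahedra by the $V$ vertices of a bipartite 4-regular graph, and the spins by arrows $\sigma_e=\pm1$ on its edges. The charge $Q_v$ is half the number of outgoing arrows minus half the number of incoming ones. The energy, monopole number and flux are

$$H=\Delta\sum_v Q_v^2,\qquad N=\sum_v|Q_v|,\qquad \Phi=\sum_e f_e\sigma_e. \tag{1}$$

By reciprocity, $f_e$ is proportional to the field of the pickup coil along spin $e$. We allow any lattice-divergence-free $f$ with $|f_e|\le1$ for which $F=\sum_e f_e^2$ is at least a fixed fraction of $V$. A component of the magnetization is an example.

Each spin flips at the Metropolis rate $\min(1,e^{-\delta H/T})$, which sets the unit of time. To test the role of GR, we multiply the rate of every flip that changes $N$ by a fixed factor $r>0$. This preserves detailed balance, and $r=1$ is the standard dynamics. Spectra are defined by $S(\omega)=4\int_0^\infty C(t)\cos\omega t\,dt$, where $C$ is the connected equilibrium autocorrelation.

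The Husimi lattice is the limit in which the girth of the graph, the length of its shortest cycle, diverges. We take this limit first and then let $z=e^{-\Delta/T}\to0$. The symbol $\simeq$ means that a ratio tends to one in this double limit. The monopole density is then $\simeq n\equiv4z/3$. Let $\zeta(\omega)$ be the root of smaller modulus of

$$2\zeta^2-(3+i\omega)\zeta+1=0. \tag{2}$$

**Theorem 1.** *For every $r>0$, $\operatorname{Var}\Phi\simeq2F$ and $\operatorname{Var}N\simeq nV$. Uniformly for $0\le\omega<\infty$,*

$$S_\Phi(\omega)\simeq\frac{4Fn\,\Gamma_\Phi(\omega)}{n^2+\omega^2},\qquad \Gamma_\Phi=3-\operatorname{Re}\frac{6\zeta}{(1+\zeta)(3-2\zeta)}, \tag{3}$$

$$S_N(\omega)\simeq\frac{4Vn^2\,\Gamma_N(\omega)}{\tau_N^{-2}+\omega^2},\qquad \Gamma_N=9r\operatorname{Re}\frac{1-\zeta'}{2-(2-r)\zeta'}, \tag{4}$$

*where $\zeta=\zeta(\omega)$ and $\zeta'=\zeta(\omega/2)$. The two relaxation times are*

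$$\tau_\Phi=\frac1n,\qquad \tau_N=\frac{2+r}{9r}\,\frac1n. \tag{5}$$

Ref. 1 posed the problem of relating GR fluctuations to flux fluctuations. In this model they are different phenomena. The parameter $r$ is absent from Eq. (3), although it can make $\tau_N$ longer or shorter than $\tau_\Phi$. Standard dynamics gives $\tau_N=\tau_\Phi/3$. The two signals are also uncorrelated at all times, because reversing every spin changes the sign of $\Phi$ and preserves $N$.

The measured proportionality between plateau height and relaxation time follows, with its coefficient: $S_\Phi(0)\simeq8F\tau_\Phi$. Ref. 1 explained this law by a constant variance of $N$. Here that variance vanishes exponentially on cooling, and $S_N(0)$ tends to a constant. The law holds because the variance of $\Phi$ stays finite.

Equation (3) also fixes the effect of Dirac strings. The factor $\Gamma_\Phi$ rises from 2 to 3, so the spectrum lies between a Lorentzian and $3/2$ times that Lorentzian. The local exponent of the tail obeys (Methods C)

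$$b(\omega)\equiv2-\frac{d\ln\Gamma_\Phi}{d\ln\omega}\ \ge\ 4\sqrt6-8\approx1.80. \tag{6}$$

We next include the constraint of Refs. 8 and 9. Label the edges by the four $\langle111\rangle$ axes, with each axis occurring once at every vertex. Let $\Phi$ be a component of the magnetization. Multiply the rate of each flip with vanishing transverse field by $\varepsilon\in[0,1]$.

**Theorem 2.** *For each fixed $\omega>0$, $S_\Phi(\omega)\simeq4Fn\,\Gamma_\varepsilon(\omega)/\omega^2$. The function $\Gamma_\varepsilon$ increases from $D_\varepsilon$ at zero frequency to $2+\varepsilon$ at infinite frequency. Here $D_\varepsilon$ is the long-time mean-square displacement of a monopole per unit time, in squared bond lengths, and*

$$D_1=2,\qquad D_0=\lim_{\varepsilon\to0}D_\varepsilon=\tfrac16. \tag{7}$$

*The time $\tau=S_\Phi(0)/(4\operatorname{Var}\Phi)$ satisfies $2/D_\varepsilon-o(1)\le n\tau\le1/\varepsilon+o(1)$.*

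Complete blocking therefore lengthens $\tau$ at least twelvefold. For every $\varepsilon>0$ the asymptotic activation energy is still exactly $\Delta$, so any steeper growth is a crossover. The total anomaly $\int(2-b)\,d\ln\omega$ of the limiting tail equals $\ln\frac32$ without blocking and $\ln12$ with it. An average exponent of 1.5 can thus span a frequency ratio of at most 2.25 in the first case and at most 144 in the second.

The proof of Theorem 1 matches two bounds. The motion of one monopole, or of one pair, bounds the relaxation time from below. A probability current that reverses whole strings bounds it from above. The bounds coincide, which forces all the slow relaxation to occur at a single rate. The string decomposition is Otsuka's [15]. Reversing a string edge by edge is the canonical-path method [16], applied to this Ising model in Ref. 17. The new step is to average the current over strings and show that the average is optimal.

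The loop-free approximation can be compared with published pyrochlore simulations [11]. Without blocking, they give initial and final slopes of 3 and $1.85\pm0.01$ for the mean-square displacement, against our 3 and 2. With blocking they give about 1.9 and less than 0.05, against our 2 and $1/6$. Loops therefore have a small effect on standard diffusion and a large effect on blocked diffusion. They also produce a weak algebraic tail that is absent here. We have not proved the theorems for the pyrochlore lattice, included Coulomb forces, or bounded the rate of convergence as $T\to0$.

In summary, the plateau, corner and tail of monopole noise follow from the spin dynamics in one closed formula on the Husimi lattice. The flux spectrum measures the density and hopping of monopoles and is insensitive to their GR rate. In this model, an exponent near 1.5 requires a constraint beyond the ice rules.

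## Methods

### A. Reduction to three estimates

Write the equilibrium measure as $W/Z$, with $W=\prod_v z^{Q_v^2}$, and let $L$ be the generator. For an edge $e$ and arrows $\xi$ on the other edges, put $\nabla_eh=h(\xi,+)-h(\xi,-)$. Let $K_e(\xi)=\min_\pm W(\xi,\pm)/Z$, multiplied by $r$ if the flip changes $N$. Then

$$\mathcal E(h,h')\equiv-\langle hLh'\rangle=\sum_{e,\xi}K_e\,\nabla_eh\,\nabla_eh'. \tag{M.1}$$

By reversibility, an observable $A$ has $C_A(t)=\int e^{-\lambda t}\rho_A(d\lambda)$ for a positive measure $\rho_A$. Hence $S_A(\omega)=4\int\lambda\rho_A(d\lambda)/(\lambda^2+\omega^2)$ and

$$I(A)\equiv\int\frac{\rho_A(d\lambda)}{\lambda}=\sup_h\frac{\operatorname{Cov}(A,h)^2}{\mathcal E(h,h)}. \tag{M.2}$$

Suppose a current $J_e(\xi)$ satisfies $\operatorname{Cov}(A,h)=\sum J_e\nabla_eh$ for all $h$. The Cauchy–Schwarz inequality then gives Thomson's bound

$$I(A)\le\|J\|^2\equiv\sum_{e,\xi}J_e^2/K_e. \tag{M.3}$$

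We work along an arbitrary sequence $z\to0$, with girth growing fast enough that all errors that vanish at fixed $z$ are negligible. This is equivalent to the double limit.

**Lemma.** *Let $\rho$ be positive measures on $(0,\infty)$ indexed by $n\to0$. Suppose that*

*(a) $\nu_n=\lambda\rho/n$ converges weakly to a finite measure $\nu$ with $D=\nu(\{0\})>0$;*

*(b) the mass of $\rho$ tends to $\chi>0$;*

*(c) $\limsup\, n\int\rho/\lambda\le\chi^2/D$.*

*Then, uniformly in $\omega\ge0$,*

$$\int\frac{\lambda\,\rho(d\lambda)}{\lambda^2+\omega^2}\simeq\frac{n\,\Gamma(\omega)}{(nD/\chi)^2+\omega^2},\qquad \Gamma(\omega)=D+\int_{\lambda>0}\frac{\omega^2\,\nu(d\lambda)}{\lambda^2+\omega^2}. \tag{M.4}$$

*Proof.* Choose $\delta\to0$ so slowly that $n/\delta\to0$ and $\nu_n[0,\delta]\to D$. The mass of $\rho$ above $\delta$ is $O(n/\delta)$. With $y=\lambda/n$ and $y_0=D/\chi$,

$$\int_{\lambda\le\delta}\frac{(y-y_0)^2}{y}\,d\rho\le D-2y_0\chi+y_0^2\chi^2/D+o(1)=o(1). \tag{M.5}$$

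Multiplying the left side of (M.4) by $(n^2y_0^2+\omega^2)/n$ gives

$$\int\frac{n^2y_0^2+\omega^2}{\lambda^2+\omega^2}\,d\nu_n .$$

The integrand lies between 1 and $y_0^2/y^2$. The part $\lambda\le\delta$ therefore differs from $\nu_n[0,\delta]$ by at most $\int_{\lambda\le\delta}|y^2-y_0^2|\,d\rho/y$. This tends to zero by (M.5) and Cauchy–Schwarz, because $\int(y+y_0)^2d\rho/y$ is bounded.

The part $\lambda>\delta$ equals $\int_{\lambda>\delta}\omega^2d\nu_n/(\lambda^2+\omega^2)+O(n^2/\delta^2)$. These integrals increase with $\omega$ and converge pointwise on $[0,\infty]$ to the continuous function $\Gamma-D$. They therefore converge uniformly. Since $\Gamma\ge D>0$, the relative error also vanishes uniformly. ∎

We apply the lemma to $\rho_\Phi/F$, with $\chi=D=2$, and to $\rho_N/(nV)$, with $\chi=1$ and $D=9r/(2+r)$. Methods C proves (a), and Methods D proves (b) and (c).

### B. Strings

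#### B.1 *Wirings*

A *wiring* of a vertex is a set of 0, 1 or 2 disjoint pairs among its four half-edges. These have weights

$$w_0=z^4,\qquad w_1=\frac{z-z^4}{3},\qquad w_2=\frac{3-4z+z^4}{6}. \tag{M.6}$$

A wiring is compatible with the arrows if each pair has one arrow in and one out. The compatible weights sum to $z^{Q^2}$, because $w_0+3w_1=z$ and $w_0+4w_1+2w_2=1$. This defines a joint law of arrows and wirings with the correct arrow marginal.

The pairs link edges into strings, which either close or end at unpaired, or *loose*, half-edges. Reversing a string preserves the joint weight. Given the arrows, the wirings are independent, and each has no pairs with probability at least $z^4$. A string visits any vertex at most twice. At fixed $z$, the length of the string through a given edge therefore has an exponential tail, uniformly in the graph and the arrows.

#### B.2 *The Husimi limit*

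Fix a subtree of $k$ vertices together with their incident edges, and condition on the wirings outside it. Unless these join two of its boundary edges, every arrow pattern on the subtree has the same number of compatible extensions. Such a join requires a string of length comparable to the girth, so its probability tends to zero. The limiting law on the subtree is thus

$$\frac{1}{2\Omega^k}\prod_v z^{Q_v^2},\qquad \Omega=3+4z+z^4. \tag{M.7}$$

This is a Markov rule: given one arrow at a vertex, the other three have probability $z^{Q^2}/\Omega$. In particular, $\langle|Q|\rangle\simeq4z/3$.

#### B.3 *Observables as sums over strings*

The flux is $\sum_\gamma X_\gamma$, where $X_\gamma=\sum_{e\in\gamma}f_e\sigma_e$ for each string $\gamma$.

For the number, give each loose half-edge a sign $s_i$, equal to $+1$ if it points out and $-1$ if it points in. At each vertex form $\beta\sum_{i<j}s_is_j$, summing over the loose half-edges. Take $\beta=1$ if two are loose, and $\beta=\beta_4=(1-z^3+2w_1)/(3-z^4)$ if four are loose. Given the arrows, this quantity has mean

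$$-4w_1-2\beta_4z^4,\qquad 1-z^3,\qquad 6\beta_4\qquad\text{for }|Q|=0,1,2 .$$

These values are affine in $|Q|$, with slope $1+O(z)$. Assign half of each term $\beta s_is_j$ to the string at $i$ and half to the string at $j$. Let $X_\gamma$ be the total assigned to $\gamma$. Up to an additive constant and a factor $1+O(z)$, we then have $N=\mathbb E[\sum_\gamma X_\gamma\mid\sigma]$.

For both observables, reversing a string shorter than the girth changes the sign of its $X_\gamma$.

#### B.4 *Removal of long strings*

We use the following published result [18,19]. At any fixed $T>0$, the antiferromagnetic Ising model on a bounded-degree line graph, with each spin given heat-bath updates at unit rate, has a spectral gap bounded below independently of the graph. Equation (1) is such a model, and our rates are at least $\min(1,r)$ times the heat-bath rates.

Let $U=\mathbb E[\sum_{|\gamma|>R}X_\gamma\mid\sigma]$, with $R$ smaller than the girth. Flipping $e$ changes the wiring law only at its two ends. Strings avoiding these ends contribute equally before and after the flip. The exponential tail and $|X_\gamma|=O(|\gamma|)$ then give $\sup|\nabla_eU|\to0$ as $R\to\infty$.

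Hence $\mathcal E(U,U)/V\to0$, and the gap gives $\operatorname{Var}U/V\to0$ and $I(U)/V\to0$. In Methods D we may therefore keep only strings of length at most $R$, take the Husimi limit, and then let $R\to\infty$ at fixed $z$. All retained strings are open.

### C. Fast relaxation

#### C.1 *Convergence of moments*

For $k\ge0$,

$$\int\lambda^{k+1}d\rho_A=\sum_{e,\xi}K_e\,\nabla_eA\,\nabla_e(-L)^kA. \tag{M.8}$$

The last factor is bounded, is polynomial in $z$, and depends only on a neighbourhood of $e$ whose size is fixed by $k$. We evaluate the sum using (M.7).

For $\Phi$, neighbourhoods in which a lone monopole hops across $e$ have $\sum K_e\simeq z$. All others contribute $O(z^2)$. For $N$, only flips that change $N$ matter. Those creating a pair in an otherwise neutral neighbourhood have $\sum K_e\simeq rz^2$, and all others contribute $O(z^3)$.

To leading order we may set $z=0$ in $L$. The moments of $\nu_n$ therefore converge to those of one monopole, or of one pair, on the tree. These processes have bounded total jump rates, so the limiting moments grow at most exponentially in $k$. This implies weak convergence of $\nu_n$.

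The one-monopole process is reversible. Its moments are therefore the Taylor coefficients of the derivative of its mean-square flux change [20]:

$$\int e^{-\lambda t}d\nu_\Phi=m'(t),\qquad m(t)=\frac1{2F}\sum_v\big\langle[\Phi(t)-\Phi(0)]^2\big\rangle_v . \tag{M.9}$$

Here the monopole starts at $v$, its minority edge is uniform, and the other arrows follow (M.7) at $z=0$. For a pair with survival probability $P(t)$, there are $2V$ edges and $|\nabla_eN|=2$, so

$$\int e^{-\lambda t}d\nu_N=\frac{8rz^2}{n^2}P(t)=\frac{9r}{2}P(t). \tag{M.10}$$

#### C.2 *One monopole*

A monopole can cross any of its three majority edges, and after a hop one of these leads back. It thus performs a simple random walk on a 3-regular tree. Its distance $d_t$ from the start increases at rate 2 and decreases at rate 1, except that it leaves zero at rate 3.

The reversed spins form the path from its start to its current position. Given $d_t=k$, this path is uniform among non-backtracking paths of length $k$. Since $f$ is divergence-free, its conditional mean falls by a factor 3 at each step along the path. Thus

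$$m(t)=\langle\Lambda(d_t)\rangle,\qquad \Lambda(k)=\sum_{i,j=1}^k3^{-|i-j|}.$$

From $\Lambda(k+1)-\Lambda(k)=2-3^{-k}$ we obtain $m'(t)=2+\langle3^{-d_t}\rangle$. The walk is transient, so $D=2$.

The Laplace transform of the probability of occupying a given site at distance $k$ is $\zeta^{k+1}/(1-\zeta^2)$, where $s=(1-\zeta)(1-2\zeta)/\zeta$. There are $3\cdot2^{k-1}$ such sites for $k\ge1$. Summing gives

$$s\int_0^\infty e^{-st}m'(t)\,dt=2+\frac{(1-2\zeta)(3+\zeta)}{(1+\zeta)(3-2\zeta)}. \tag{M.11}$$

The real part at $s=i\omega$ is $\Gamma_\Phi$.

To obtain Eq. (6), write $\Gamma_\Phi=2+u$. By (M.4), $u$ is the mean of $\omega^2/(\lambda^2+\omega^2)$ over a probability measure. Jensen's inequality gives $du/d\ln\omega\le2u(1-u)$. The maximum of $2u(1-u)/(2+u)$ is $10-4\sqrt6$.

#### C.3 *One pair*

The two charges remain joined by a directed path. Their separation increases at rate 4. It decreases at rate 2 when it is at least 2, and at separation 1 they recombine at rate $r$.

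Above separation 1, the time to descend one step has Laplace transform $\zeta'$, where $4\zeta'^2-(s+6)\zeta'+2=0$. The transform $\psi$ of the lifetime obeys $(s+4+r)\psi=r+4\zeta'\psi$. Hence

$$s\int_0^\infty e^{-st}P(t)\,dt=1-\psi=\frac{2(1-\zeta')}{2-(2-r)\zeta'}. \tag{M.12}$$

With (M.10) this gives $\Gamma_N$. At $s=0$ we have $\zeta'=1/2$, so $D=9r/(2+r)$. This proves (a) for both observables.

### D. Variance and plateau

#### D.1 *The current*

Fix the wirings and the directions of all strings except $\gamma$. Let $\sigma^+$ and $\sigma^-$ be its two orientations, which have a common joint weight $w$. Their contribution to $\operatorname{Cov}(A,h)$ is

$$\frac wZ\,X_\gamma(\sigma^+)\,[h(\sigma^+)-h(\sigma^-)]. \tag{M.13}$$

Reversing $\gamma$ one edge at a time writes the bracket as a sum of gradients. Any order of reversal therefore defines a current admissible in (M.3). We average two orders. The *positive sweep* starts at the tail and carries a positive charge along the string. The *negative sweep* is its image under reversal of all arrows.

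One modification avoids passing through doubly charged vertices. In the positive sweep, call an interior vertex of $\gamma$ *occupied* if it has charge $+1$ in $\sigma^\pm$. Divide $\gamma$ into *blocks*, the maximal runs of edges joined by occupied vertices. Reverse the blocks in order, but reverse the edges within each block in the opposite order. A resident monopole then leaves before the next one arrives.

#### D.2 *Orders of magnitude*

Fix a block of $j$ edges running from $u$ to $u'$, and fix the arrows outside it at the moment of its reversal. Let $q,q'\in\{1,0,-1,-2\}$ be the charges that $u,u'$ would have if the block's end half-edges pointed into them. Let $\Pi$ be the product of $z^{Q^2}$ over vertices outside the block. Summing (M.13) over wirings gives the positive-sweep current through this block:

$$J=\frac{\Pi}{2Z}\,w_1^{\,j-1}\,z^{\alpha(q)+\alpha(q')}\,\bar X,\qquad \alpha=4,0,1,4\ \text{ for }\ q=1,0,-1,-2. \tag{M.14}$$

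Here $\bar X$ is the conditional mean of $X_\gamma(\sigma^+)$. For $q\le0$ the end factor is simply $z^{q^2}$. For $q=1$ the wiring must have no pairs, since otherwise the vertex would be occupied and the block would continue.

The configurations before, during and after the reversal have weights $\Pi z^\kappa$, with respective exponents

$$\kappa=(q+1)^2+q'^2+j-1,\quad (q+1)^2+(q'+1)^2+j-2,\quad q^2+(q'+1)^2+j-1 .$$

The middle case occurs only for $j\ge2$. Each step therefore has $J^2/K=O(z^\eta\bar X^2\Pi/Z)$, where

$$\eta=\begin{cases}j-2,& q=q'=0,\\ j-1,&\{q,q'\}=\{0,-1\},\\ j+1,&\text{otherwise.}\end{cases} \tag{M.15}$$

By (M.7), summing $\Pi/Z$ with the arrows adjacent to the block fixed gives $1/(2\Omega^{j+1})$. The arrows further out follow the Markov rule. The number of length-$j$ blocks through an edge grows at most exponentially in $j$. By Cauchy–Schwarz, the total current from one class in (M.15) has

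$$\|J\|^2\le c^{\,j}z^\eta\,V\max\langle\bar X^2\rangle, \tag{M.16}$$

with $c$ independent of $z$.

The leading terms have $j=1$. Each ordered pair $(q,q')\in\{0,-1\}^2$ then has $\sum\Pi/Z\to9/18=1/2$.

- **Hops.** A positive monopole hops when $q=q'=0$. Here $J=\Pi\bar X/2Z$ and $K=z\Pi/Z$. Negative monopoles contribute equally, through the negative sweep.
- **Pair creation and recombination.** These occur when $\{q,q'\}=\{0,-1\}$, and both sweeps contribute. Here $J=z\Pi(\bar X^++\bar X^-)/2Z$ and $K=rz^2\Pi/Z$.

To leading order, these terms contribute

$$\frac{\langle\bar X^2\rangle_{\rm hop}}{4z}+\frac{\langle(\bar X^++\bar X^-)^2\rangle_{\rm pair}}{4r} \tag{M.17}$$

per edge to $\|J\|^2$.

#### D.3 *Averaging over strings*

In the positive sweep, the string leaves each end of the block along the arrows. Call these two parts *legs*. A leg entering a vertex continues along edge $i$ with probability $p_i$. For an outgoing edge, $p_i=w_1+w_2$ if $Q=0$ and $p_i=w_1/z$ if $|Q|=1$. Otherwise $p_i=0$. Averaging over the arrows with (M.7),

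$$x\equiv\langle p_i\rangle=\frac{1-z^4}{\Omega}\to\frac13,\qquad \theta\equiv\sum_{i=1}^3\langle p_i^2\rangle\to\frac12 .$$

Given the arrows, the mean contribution of a leg satisfies

$$Y=a+\sum_{i=1}^3p_iY_i, \tag{M.18}$$

where $a$ depends only on the arrows at the first vertex. Given those arrows, the $Y_i$ with $p_i\ne0$ are independent legs of the same kind. At fixed $z$, $Y$ is bounded, because a leg stops with probability at least $z^4$ at each step.

#### D.4 *Flux*

Measure $f$ in the direction of travel. Then $a=\sum p_if_i$, and $\sum f_i=f$, where $f$ is the value on the entering edge. Equation (M.18) gives

$$\langle Y\rangle=\frac{xf}{1-x}\to\frac f2,\qquad \operatorname{Var}Y=\frac{\operatorname{Var}a}{(1-x)^2}+\frac\theta3\sum_i\operatorname{Var}Y_i. \tag{M.19}$$

Since $\theta\to1/2$, these variances stay bounded as $z\to0$. Hence $\langle\bar X^2\rangle=O(j^2)$ for every block, whatever the adjacent arrows. Summing the norms in (M.16), all currents other than the leading hops have $\|J\|^2=O(V)$ in total.

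At $z=0$, $a=(f-f_i)/2$ with $i$ uniform among the three other edges. Summing over the four ways to enter a vertex $v$ gives $\sum\operatorname{Var}a=\frac29\sum_{e\ni v}f_e^2$. The sum over all directed edges is therefore $4F/9$. Each directed edge has three predecessors, so (M.19) gives $\sum\operatorname{Var}Y\simeq2F$.

For a hop, $\bar X=f_e+Y_{u'}-Y_u$, with independent legs, and its mean tends to $2f_e$. Conditioning on $q=q'=0$ changes the moments by $O(z)$. Thus $\sum_e\langle\bar X^2\rangle\simeq4F+2F$, and (M.17) gives

$$I(\Phi)\le(1+o(1))\frac{6F}{4z}=(1+o(1))\frac{2F}{n}. \tag{M.20}$$

Taking $h=\Phi$ gives $\operatorname{Var}\Phi=\sum2f_eJ_e$. The hops contribute $\sum_ef_e\langle\bar X\rangle\simeq2F$. The other currents contribute $O(z^{1/2}V)$ by Cauchy–Schwarz, because $\mathcal E(\Phi,\Phi)=O(zV)$. This proves (b) and (c) for the flux.

#### D.5 *Number*

Now $\bar X=(Y_u-Y_{u'})/2$, where $Y$ is the mean of $\beta\sum s_i$ over the other loose half-edges at the leg's final vertex. This is bounded.

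The direct term is $a=2w_1+\beta_4z^4$ at a neutral vertex, and $a=-(2w_1+\beta_4z^4)/z\to-2/3$ at charge $-1$. At charges $+1$ and $-2$ it is $3\beta_4z^3$ and $-3\beta_4$. These four cases have probabilities $(3,\,3z,\,z,\,z^4)/\Omega$. Hence $\langle a\rangle=0$ and $\langle a^2\rangle\simeq4z/9$, so

$$\langle Y\rangle=0,\qquad\langle Y^2\rangle=\frac{\langle a^2\rangle}{1-\theta}\simeq\frac{8z}9 .$$

Given a neutral first vertex, $Y$ has mean $O(z)$ and variance $\simeq4z/9$. Thus $\langle\bar X^2\rangle\simeq2z/9$ for every block with $q=q'=0$. By (M.16), the currents omitted from (M.17) have $\|J\|^2=O(zV)$ in total.

Now take $j=1$ and $(q,q')=(0,-1)$. Directing $e$ from $u$ to $u'$ raises $N$ by 2. In the positive sweep, the leg at $u'$ starts at charge $-1$, so $\bar X^+\to1/3$ in mean square. In the negative sweep, the leg at $u$ starts at charge $+1$ and has $Y_u\to2/3$, so also $\bar X^-\to1/3$. The case $(-1,0)$ is symmetric. Equation (M.17) gives

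$$I(N)\le(1+o(1))\,2V\Big(\frac1{18}+\frac1{9r}\Big)=(1+o(1))\frac{2+r}{9r}V. \tag{M.21}$$

Taking $h=N$, the pair flips contribute $2V\cdot2\cdot z/3=nV$ to the variance, to leading order. Hops contribute nothing. The omitted currents contribute $O(z^{3/2}V)$, because $\mathcal E(N,N)=O(z^2V)$. This proves (b) and (c) for the number and completes the proof of Theorem 1. ∎

### E. Blocked flips

#### E.1 *Spectrum and relaxation time*

The factor $\varepsilon$ depends only on the six neighbours of the flipping spin, so detailed balance and $\operatorname{Var}\Phi$ are unchanged. Methods C.1 applies as before. It gives the fixed-frequency limit, with $\Gamma_\varepsilon$ defined as in (M.4).

Let $\mathbf a_1,\dots,\mathbf a_4$ be the unit axis vectors, so that $\sum\mathbf a_i=0$ and $\mathbf a_i\cdot\mathbf a_j=-1/3$ for $i\ne j$. With $f_e=\mathbf a_e\cdot\hat{\mathbf z}$, we have $F=2V/3$. By tetrahedral symmetry, $m(t)$ in (M.9) is then the monopole's mean-square displacement.

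In the notation of the lemma, Cauchy–Schwarz gives $\rho[0,\delta]^2\le\nu_n[0,\delta]\cdot n\int\rho/\lambda$. This is the bound $n\tau\ge2/D_\varepsilon-o(1)$. The upper bound follows from (M.2), (M.20) and $\mathcal E_\varepsilon\ge\varepsilon\mathcal E_1$.

The constant $D_\varepsilon$ is the infimum of the normalized one-monopole form $\mathcal E_\varepsilon(\Phi+h,\Phi+h)$, over square-integrable functions $h$ of the arrows seen from the monopole [20]. Each such form is affine and non-decreasing in $\varepsilon$. Hence $D_\varepsilon\to D_0$ as $\varepsilon\to0$.

#### E.2 *Geometry of the allowed paths*

The transverse field vanishes for a hop exactly when the monopole's minority spins before and after the hop have the same axis [8,9]. The new minority axis is uniform among the three axes other than that of the hop. Each edge of the 3-regular tree is therefore slow with probability $1/3$, independently and whatever the earlier axes. This is the tree percolation of Ref. 14. It gives $m'(0)=2+\varepsilon$.

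Set $\varepsilon=0$ and condition on the pattern of blocked edges, ordering the branches at each vertex at random. Along an open path, list the axes of the first minority spin, the first hop, the second minority spin, the second hop, and so on. Each entry is uniform on the two axes that differ from the previous two entries. The mean scalar product $c_i$ of entries $i$ places apart therefore obeys

$$c_0=1,\qquad c_1=-\tfrac13,\qquad c_{i+1}=-\tfrac12(c_i+c_{i-1}).$$

It decays exponentially and has generating function $G(w)=(6+w)/(6+3w+3w^2)$.

Successive hops start from opposite sublattices, so steps $j$ apart have correlation $(-1)^jc_{2j}$. A path of $k$ steps thus has mean-square extent

$$[2\operatorname{Re}G(i)-1]\,k+O(1)=\tfrac43k+O(1). \tag{M.22}$$

#### E.3 *Speed*

The open cluster branches with offspring probabilities $(\pi_0,\pi_1,\pi_2)=(1,4,4)/9$. Its extinction probability is $q_*=1/4$. A fraction $(1/3+2q_*/3)^3=1/8$ of monopoles are therefore trapped in finite clusters.

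Lyons, Pemantle and Peres [21] showed that simple random walk on a surviving Galton–Watson tree has, almost surely, a speed per jump of

$$\sum_k\pi_k\,\frac{k-1}{k+1}\,\frac{1-q_*^{k+1}}{1-q_*^2}.$$

Here this equals $1/15$. The extra branch at the starting vertex does not matter, because the walk eventually stays in one branch.

The percolation law seen from the continuous-time walker is stationary. The mean jump rate, counting only infinite clusters, is therefore $3\cdot\frac23(1-q_*^2)=15/8$. The number of jumps is dominated by a Poisson variable of mean $3t$, so we may take expectations in the limit. This gives $\langle d_t\rangle/t\to\frac1{15}\cdot\frac{15}8=\frac18$. With (M.22),

$$D_0=\frac43\cdot\frac18=\frac16 ,$$

which completes the proof of Theorem 2. ∎

### Methods references

18. Chen, Z., Liu, K. & Vigoda, E. Spectral independence via stability with applications to Holant-type problems. *Proc. FOCS* (2021); *TheoretiCS* 3 (2024).
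19. Chen, Z., Liu, K. & Vigoda, E. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. *Proc. STOC* (2021); arXiv:2011.02075.
20. De Masi, A., Ferrari, P. A., Goldstein, S. & Wick, W. D. *J. Stat. Phys.* 55, 787 (1989).
21. Lyons, R., Pemantle, R. & Peres, Y. *Ergodic Theory Dynam. Systems* 15, 593 (1995).
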